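# A short proof of stretched exponential concentration for nonuniformly expanding maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuny, Dedecker and Merlevède proved a Bernstein-type concentration inequality for nonuniformly expanding maps whose return time has a stretched exponential moment. Their proof imports its central estimate from operator renewal theory. We give an elementary, self-contained proof that uses no rate of mixing. It is enough that two independent renewal processes meet in finite mean time.

## 1. The theorem

We use the setting of [CDM]. Let $(X,d)$ be a bounded separable metric space and $T:X\to X$ a measurable map. Let $Y\subset X$ carry a probability measure $m$ and an at most countable partition $\Gamma$ (mod 0) into sets of positive measure. The return time $R:Y\to\{1,2,\dots\}$ is constant on each $a\in\Gamma$, and $\gcd\{R(a):a\in\Gamma\}=1$.

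The induced map $F=T^R$ sends each $a$ bijectively onto $Y$. Let $v_a:Y\to a$ be the inverse branch and $g_a>0$ its Jacobian, so that $m|_a=(v_a)_*(g_am)$. We assume there are $\lambda>1$ and $C_0>0$ such that, for $a\in\Gamma$, $y,y'\in Y$ and $0\le \ell\le R(a)$,

$$
\begin{aligned}
d(v_ay,v_ay')&\le\lambda^{-1}d(y,y'),\\
d(T^\ell v_ay,T^\ell v_ay')&\le C_0\,d(y,y'),\\
|\log g_a(y)-\log g_a(y')|&\le C_0\,d(y,y').
\end{aligned}\tag{1}
$$

If the branches are defined only almost everywhere, replace $Y$ by the full-measure set on which all their finite compositions are defined.

As usual [Y], $\nu_Y$ denotes the unique $F$-invariant probability absolutely continuous with respect to $m$. The $T$-invariant probability $\nu$ is the normalisation of

$$
\sum_{a\in\Gamma}\ \sum_{0\le \ell<R(a)}T^\ell_*(\nu_Y|_a).\tag{2}
$$

Fix $\eta\in(0,1]$. A function $K:X^n\to\mathbb R$ is *separately Hölder* with constants $L_0,\dots,L_{n-1}$ if changing the coordinate $x_i$ to $x_i'$ changes $K$ by at most $L_i\,d(x_i,x_i')^\eta$. Put

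$$V=\sum_iL_i^2,\qquad L=\max_iL_i,$$

and exclude the trivial case $L=0$. We also write $K$ for the random variable $K(x,Tx,\dots,T^{n-1}x)$ on $(X,\nu)$.

**Theorem.** *Suppose that $\int e^{\delta R^\gamma}dm<\infty$ for some $\delta>0$ and $\gamma\in(0,1]$. There is a constant $\kappa$, depending only on the system, $\gamma$ and $\eta$, such that for all $n$, all separately Hölder $K$ and all $t>0$,*

$$
\nu(K-\mathbb EK\ge t)\le 2\exp\Big(-\frac{t^2}{\kappa\,(V+L^\gamma t^{2-\gamma})}\Big).\tag{3}
$$

For $\gamma<1$ this is the main theorem of [CDM], their Theorem 4.1, in homogeneous form. Their denominator is $\kappa(V+1+t^{2-\gamma})$, and (3) gives that version with constant $\kappa\max(1,L^\gamma)$.

The proof in [CDM] normalises $L$ to be small, and in their form of the inequality some dependence of the constant on $L$ is unavoidable. Otherwise, replacing $(K,t)$ by $(sK,st)$ and letting $s\to\infty$ would give a Gaussian bound, contradicting their Theorem 5.2(a).

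### Previous results

Chazottes and Gouëzel [CG] proved concentration inequalities for exponential and polynomial return times. Gouëzel and Melbourne [GM] treated weak polynomial moments. Korepanov and Leppänen [KL] treated nonstationary systems with polynomial tails, using quantitative memory loss. The recent bounds of Alves, Matias and Melbourne [AMM] concern Birkhoff sums of invertible systems and have smaller stretched exponents.

The only proof of the theorem that I know is that of [CDM]. It lifts $K$ to a Young tower and expands it in reverse martingale differences. It bounds these by a stretched exponential version of [GM, Lemma 4.2], estimates the resulting convolutions, and applies an inequality of Fan, Grama and Liu [FGL]. The difficulty lies in the lemma from [GM], which rests on the renewal theory of transfer operators developed by Sarig and Gouëzel.

### What is new

The contribution is the proof. The martingale increments are controlled by a convolution of $(L_i)$ with a fixed sequence $(c_j)$. In [CDM] this sequence is shown to decay at a stretched exponential rate. We observe that **it need only be summable**, and that summability follows from positive recurrence of a countable Markov chain (Lemma 3). The stretched exponential moment then serves only to control the length of a single excursion.

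This removes operator renewal theory, spectral gaps and all estimates on the speed of mixing. Beyond the definition of $\nu$ and basic probability, we quote only the following textbook fact [N, §§1.7–1.8].

> **Fact.** If a Markov chain on a countable set is irreducible, aperiodic and has a stationary probability, then two independent copies of it form an irreducible positive recurrent chain. In particular, the pair reaches any state from any other in finite mean time.

The other ingredients are known, and we prove them in full. Lemma 1 is the regeneration of Zweimüller [Z] and Korepanov [K, §4], proved by the splitting argument of [KKM]. Lemma 5 is a form of the inequality in [FGL]. The independent coupling is Doeblin's. Bounding martingale increments by couplings is a standard idea; see [CR, DG].

**Normalisation.** Replacing $d$ by $(d/\operatorname{diam}X)^\eta$ preserves (1), with new constants, and multiplies all $L_i$ by a fixed number. So from now on $\eta=1$ and $d\le1$.

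## 2. Building an orbit from independent words

For a nonempty word $w=a_1\cdots a_N$ in the alphabet $\Gamma$, put

$$v_w=v_{a_1}\circ\dots\circ v_{a_N},\qquad h(w)=R(a_1)+\dots+R(a_N).$$

Then $T^{h(w)}v_w=\mathrm{id}$. The first two inequalities of (1) also hold for $v_w$, with $0\le\ell\le h(w)$.

**Lemma 1.** *There is a probability $q$ on words with the following properties.*

(a) $m=\sum_wq(w)\,(v_w)_*m$.

(b) *Under $q$, the variable $h$ is unbounded, its values have gcd 1, and $\sum_wq(w)e^{\beta h(w)^\gamma}<\infty$ for some $\beta>0$.*

(c) $\nu=\bar h^{-1}\sum_wq(w)\sum_{0\le\ell<h(w)}(T^\ell v_w)_*m$, *where* $\bar h=\sum_w q(w)h(w)$.

*Proof.* (a) Choose $A$ so large that $B:=C_0+A/\lambda<A$, and put $\theta=e^{-B}(1-B/A)\in(0,1)$. Let $\mathcal C$ be the set of probability densities $\psi$ on $(Y,m)$ whose logarithm is $A$-Lipschitz. They satisfy $\psi\le e^A$.

For $\psi\in\mathcal C$ and $a\in\Gamma$, put $m_\psi(a)=\int_a\psi\,dm$. By (1), the probability density $\phi=g_a\cdot(\psi\circ v_a)/m_\psi(a)$ has a $B$-Lipschitz logarithm, so $\phi\ge e^{-B}$. On $[-B,\infty)$ the derivative of $s\mapsto\log(e^s-\theta)$ is at most $A/B$. Hence $\psi^a:=(\phi-\theta)/(1-\theta)$ belongs to $\mathcal C$, and

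$$
\psi m=\sum_a m_\psi(a)\,(v_a)_*\big(\theta m+(1-\theta)\psi^am\big).\tag{4}
$$

Generate random letters $a_1,a_2,\dots$ as follows. Start from $\psi=1$, draw a letter $a$ with probability $m_\psi(a)$, replace $\psi$ by $\psi^a$, and repeat. Let $N$ be independent of the letters, with $\mathbb P(N=k)=\theta(1-\theta)^{k-1}$ for $k\ge1$. Let $q$ be the law of $a_1\cdots a_N$.

Iterating (4) $k$ times from $\psi=1$ gives the terms of (a) with at most $k$ letters, plus a remainder of mass $(1-\theta)^k$. This proves (a).

(b) We have $h\ge N$, and $q(a)=\theta m(a)>0$ for each letter $a$. This gives the first two claims. Given the earlier letters, the expectation of $e^{\beta R(a_k)^\gamma}$ is at most

$$\rho=1+e^A\int(e^{\beta R^\gamma}-1)\,dm.$$

By dominated convergence, $(1-\theta)\rho<1$ for small $\beta>0$. Since $h^\gamma\le\sum_{k\le N}R(a_k)^\gamma$, we get $\mathbb Ee^{\beta h^\gamma}\le\mathbb E\rho^N<\infty$.

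(c) The measure

$$\mu=\sum_{w=a_1\cdots a_N}q(w)\sum_{k=1}^N(v_{a_k\cdots a_N})_*m$$

has mass $\mathbb EN<\infty$ and is absolutely continuous with respect to $m$. Applying $F$ deletes the first letter, so $F_*\mu-\mu$ telescopes to $m-\sum_wq(w)(v_w)_*m=0$. Thus $\mu$ is a multiple of $\nu_Y$. Substituting it in (2) and normalising gives (c). ∎

For $p\in\mathbb Z$ and $y\in Y$, define the *random orbit from $(p,y)$* by building its past. Draw independent words $w_1,w_2,\dots$ with law $q$, and put

$$
(p_0,y_0)=(p,y),\qquad (p_k,y_k)=\big(p_{k-1}-h(w_k),\ v_{w_k}y_{k-1}\big).
$$

The formulas $x_i=T^{i-p_k}y_k$ for $i\ge p_k$ are consistent and define a $T$-orbit $(x_i)_{i\in\mathbb Z}$. We call the $p_k$ its *renewal times*, and write $\mathbb E_{p,y}$ for expectation.

A suitable random starting point gives the stationary orbit.

**Lemma 2.** *Choose $(w_0,J)$ with $\mathbb P(w_0=w,J=j)=q(w)/\bar h$ for $1\le j\le h(w)$. Independently choose $y_{-1}$ with law $m$. In the random orbit from $(p_0,y_0)=(n-J,\,v_{w_0}y_{-1})$, the point $x_0$ has law $\nu$.*

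*Proof.* For $i<n$, let $k\ge0$ be the least index with $p_k\le i$, and put $\xi_i=(w_k,\,i-p_k,\,y_{k-1})$. If $\xi_i=(w,\ell,y)$, then $x_i=T^\ell v_wy$. As $i$ decreases, $\xi_i$ is a Markov chain with transitions

$$
(w,\ell,y)\to(w,\ell-1,y)\quad(\ell\ge1),\qquad (w,0,y)\to(w',h(w')-1,v_wy),
$$

where $w'$ is a fresh word with law $q$.

The law of $\xi_{n-1}$ is $q(w)\,m(dy)/\bar h$ on $\{0\le\ell<h(w)\}$. By Lemma 1(a), this law is stationary. Hence $\xi_0$ has the same law, and Lemma 1(c) finishes the proof. ∎

## 3. A coupling with finite total cost

**Lemma 3.** *There is a summable sequence $(c_j)_{j\ge1}$ such that, for all $r\in\mathbb Z$ and $y,y'\in Y$, the random orbits $x$ from $(r+1,y)$ and $x'$ from $(r,y')$ can be coupled with*

$$\mathbb E\,d(x_{r-j},x'_{r-j})\le c_j\qquad(j\ge1).$$

*Proof.* By translation, take $r=0$. For a random orbit, let $\ell_i$ be the distance from $i$ to the largest renewal time $\le i$. As $i$ decreases, $\ell_i$ is a Markov chain on $\{0,1,\dots\}$. It moves from $\ell\ge1$ to $\ell-1$, and from $0$ to $h(w)-1$, where $w$ has law $q$. By Lemma 1(b) it is irreducible and aperiodic, with stationary probability $q(h>\ell)/\bar h$.

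Run the two orbits independently. At time $1$ their chains are in states $0$ and $1$. By the Fact, the orbits have a largest common renewal time $-\tau\le0$, and $\mathbb E\tau<\infty$.

From time $-\tau$ backwards, use the same fresh words $\omega_1,\omega_2,\dots$ for both orbits. Each orbit still has the correct law, because the decision to switch depends only on words already used.

For $1\le j\le\tau$, bound $d(x_{-j},x'_{-j})$ by $\Delta_j=1$. Each common word then contracts the distance by a factor of at least $\lambda$. So, by (1), at each of the $h(\omega_k)$ times $-j$ filled in by $\omega_k$, the distance is at most $\Delta_j=C_0\lambda^{1-k}$.

The bounds $\Delta_j$ depend only on the words, not on $y$ or $y'$. With $c_j=\mathbb E\Delta_j$,

$$\sum_{j\ge1}c_j=\mathbb E\tau+C_0\bar h\sum_{k\ge1}\lambda^{1-k}<\infty.\qquad ∎$$

Now fix $K$, and set $L_i=0$ for $i\notin\{0,\dots,n-1\}$. Define

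$$
G(p,y)=\mathbb E_{p,y}K(x_0,\dots,x_{n-1}),\qquad M_r=L_r+\sum_{j\ge1}c_jL_{r-j}.
$$

With $C_1=1+\sum_jc_j$, the triangle inequality in $\ell^\infty(\mathbb Z)$ and $\ell^2(\mathbb Z)$ gives

$$
\sup_rM_r\le C_1L,\qquad\sum_rM_r^2\le C_1^2V.\tag{5}
$$

**Lemma 4.** *Let $p'<p$ and $y,y'\in Y$. If $T^{p-p'}y'=y$, or if $p\ge n$, then*

$$|G(p,y)-G(p',y')|\le\sum_{p'\le r<p}M_r.$$

*Proof.* Let $H$ be obtained from $K$ by freezing each coordinate $i\ge p'$ at the value $T^{i-p'}y'$. Then $G(p',y')=\mathbb E_{p',y'}H$.

Under either hypothesis, the orbit from $(p,y)$ takes these frozen values at all times $p\le i<n$. Hence

$$|G(p,y)-\mathbb E_{p,y}H|\le\sum_{p'\le r<p}L_r.$$

Now move the starting point through $(p,y),(p-1,y'),\dots,(p',y')$. The function $H$ depends only on coordinates $i<p'$. So, by Lemma 3, the step from $r+1$ to $r$ changes its expectation by at most $\sum_{j\ge1}c_jL_{r-j}$. Add these bounds. ∎

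## 4. Proof of the theorem

**Lemma 5.** *Let $(D_k,\mathcal F_k)$ be a finite sequence of martingale differences, and put $\sigma_k=\mathbb E[D_k^2e^{|D_k|^\gamma}\mid\mathcal F_{k-1}]$. If $\sum_k\sigma_k\le u$ almost surely for a constant $u$, then for $t>0$,*

$$\mathbb P\Big(\sum_kD_k\ge t\Big)\le2\exp\Big(-\frac{t^2}{2(u+t^{2-\gamma})}\Big).$$

*Proof.* Put $s=t/(u+t^{2-\gamma})$, so that the claimed bound is $2e^{-st/2}$. If $t^2<u$, this exceeds $1$. Assume therefore that $t^2\ge u$.

Let $D_k'=\min(D_k,t)$. Since $s\le t^{\gamma-1}$, we have $sD_k'\le|D_k|^\gamma$. Also $\mathbb E[D_k'\mid\mathcal F_{k-1}]\le0$. The inequality $e^z\le1+z+\frac12z^2e^{\max(z,0)}$ then gives

$$\mathbb E[e^{sD_k'}\mid\mathcal F_{k-1}]\le e^{s^2\sigma_k/2}.$$

Successive conditioning yields $\mathbb E\exp\sum_k(sD_k'-s^2\sigma_k/2)\le1$. By Markov's inequality,

$$
\mathbb P\Big(\sum_kD_k\ge t\Big)\le\mathbb P\Big(\sum_kD_k'\ge t\Big)+\sum_k\mathbb P(D_k>t)\le e^{-st+s^2u/2}+\frac u{t^2}e^{-t^\gamma}.
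$$

Each term is at most $e^{-st/2}$, since $su\le t$ and $st\le t^\gamma$. ∎

*Proof of the theorem.* Evaluate $K$ on the orbit of Lemma 2, and reveal the words one at a time. Let $\mathcal F_{-1}$ be trivial and $\mathcal F_k=\sigma(J,y_{-1},w_0,\dots,w_k)$ for $k\ge0$. By independence of the words,

$$Z_k:=\mathbb E[K\mid\mathcal F_k]=G(p_k,y_k)\qquad(k\ge0).$$

Since $p_n<0$, we have $Z_n=K$. Thus $K-\mathbb EK=\sum_{k=0}^nD_k$, where $D_0=Z_0-\mathbb EZ_0$ and $D_k=Z_k-Z_{k-1}$ for $k\ge1$.

*Size of the increments.* For $k\ge1$, Lemma 4 gives

$$
|D_k|\le\sum_{j=1}^{h(w_k)}M_{p_{k-1}-j}.\tag{6}
$$

For a fixed $y_*\in Y$, Lemma 4 and (5) also give $|Z_0-G(n,y_*)|\le C_1LJ$. Hence $|D_0|\le C_1L(J+\mathbb EJ)$. Here $1\le J\le h(w_0)$, and $\mathbb EJ$ is finite and independent of $n$. With $C_2=C_1(1+\mathbb EJ)$, we obtain

$$
|D_k|\le C_2L\,h(w_k)\qquad(k\ge0).\tag{7}
$$

Inequality (3) is unchanged when $K$, the $L_i$ and $t$ are multiplied by the same positive number. We may therefore assume $L=\varepsilon$, where $(C_2\varepsilon)^\gamma=\beta/2$. Then $|D_k|^\gamma\le\beta h(w_k)^\gamma/2$. By Lemma 1(b),

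$$Q:=\sum_wq(w)\,h(w)^3e^{\beta h(w)^\gamma/2}<\infty.$$

*The sum of the $\sigma_k$.* The word $w_0$ has law $h(w)q(w)/\bar h$, and $\bar h\ge1$. So (7) gives $\sigma_0\le C_2^2QL^2\le C_2^2QV$. For $k\ge1$, (6) and the Cauchy–Schwarz inequality give

$$
\sigma_k\le\sum_wq(w)\,h(w)\,e^{\beta h(w)^\gamma/2}\sum_{j=1}^{h(w)}M_{p_{k-1}-j}^2 .
$$

The renewal times are distinct. Hence, for each fixed $j$, (5) gives

$$\sum_{k\ge1}M_{p_{k-1}-j}^2\le\sum_rM_r^2\le C_1^2V.$$

Therefore $\sum_{k=0}^n\sigma_k\le2C_2^2QV$. Lemma 5 now gives (3) with $\kappa=\max(4C_2^2Q,\,2\varepsilon^{-\gamma})$. ∎

## 5. Two consequences

The proof of the theorem is complete. We record a bound that does not involve $L$, and a maximal inequality for Birkhoff sums.

**Corollary.** *Under the hypotheses of the theorem there is $\kappa'$, depending only on the system, $\gamma$ and $\eta$, such that the following hold for all $n$ and $t>0$.*

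(a) *For every separately Hölder $K$,*

$$\nu(K-\mathbb EK\ge t)\le2\exp\big(-(t^2/V)^\gamma/\kappa'\big).$$

(b) *If $\varphi$ has $\eta$-Hölder constant at most $1$ and $\int\varphi\,d\nu=0$, then $S_j=\sum_{i<j}\varphi\circ T^i$ satisfies*

$$\nu\Big(\max_{j\le n}|S_j|\ge t\Big)\le2\exp\Big(-\frac{t^2}{\kappa'(n+t^{2-\gamma})}\Big).$$

*Proof.* (a) As in [CG, §3], freeze the coordinates with large constants, here those with $L_i>4V/t$. These constants sum to at most $t/4$, so $K-\mathbb EK$ changes by at most $t/2$. Apply (3) to the frozen function at level $t/2$. With $z=t^2/V$, the resulting bound is at most

$$2\exp\Big(-\frac1{C(z^{-1}+z^{-\gamma})}\Big)$$

for a constant $C$. This proves (a) for $z\ge1$. For $z<1$ it is trivial once $\kappa'\ge2$.

(b) Applying (a) to $\pm S_j$ gives $\|S_j\|_4\le C\sqrt j$. Each $S_j$ with $j\le2^N$ is a sum over dyadic blocks, at most one of each length. By invariance of $\nu$,

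$$\Big\|\max_{j\le2^N}|S_j|\Big\|_4\le\sum_{k=0}^N2^{(N-k)/4}\,C\,2^{k/2}\le C'2^{N/2}.$$

Thus $K=\max_{j\le n}|\sum_{i<j}\varphi(x_i)|$, which has constants $L_i=1$, satisfies $\mathbb EK\le C''\sqrt n$. If $t\ge2C''\sqrt n$, apply (3) at level $t/2$. Otherwise the claim is trivial for large $\kappa'$. ∎

For $\gamma=1$, part (a) is the Gaussian tail bound of [CG]. For $\gamma<1$, part (b) gives the large and moderate deviation upper bounds of [CDM] for Hölder observables, with constants depending on the Hölder constant. These are the bounds at speed $n^\gamma$, and at speed $1/a_n$ when $a_n\to0$ and $a_nn^{\gamma/(2-\gamma)}\to\infty$. The separate results of [CDM] on mixing coefficients, variance-dependent bounds, the exact moderate deviation principle, bounded variation observables and examples are not reproved here.
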